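\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Field equations in low dimensions]{Polyharmonic and Choquard equations with general nonlinearities in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berestycki-Lions type theorems for equations whose order exceeds the dimension. For the system
\[
(-\Delta)^m u-\beta\Delta u=\nabla G(u)\quad \mathrm{in}\ \R^N,\qquad 2\le N<2m,\quad \beta\ge0,
\]
a groundstate exists as soon as $z\cdot\nabla G(z)<0$ for small $z\ne0$ and $G$ is somewhere larger than $G(0)$. Neither a positive mass nor a growth condition is required. If $G$ is even, there are infinitely many radial solutions. We also obtain groundstates of the Choquard equation on the line with a general nonlinearity $F$. When $F$ or $F'$ does not change sign, they lie at the mountain pass level and are even up to translation.
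\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the field equation
\begin{equation}\label{P}
(-\Delta)^m u-\beta\Delta u=g(u)\quad \mathrm{in}\ \R^N,
\end{equation}
where $m$ is an integer, $1\le N<2m$, $\beta\ge0$, $u:\R^N\to\R^d$ and $g=\nabla G$ with $G\in C^1(\R^d)$, $G(0)=0$. We also consider the Choquard equation
\begin{equation}\label{C}
-u''+u=(I_\alpha\ast F(u))f(u)\quad \mathrm{in}\ \R,
\end{equation}
where $\alpha\in(0,1)$, $F\in C^1(\R)$, $f=F'$ and $I_\alpha(x)=A_\alpha|x|^{\alpha-1}$ is the Riesz potential, with symbol $|\xi|^{-\alpha}$.

The model for our results is the theorem of Berestycki and Lions \cite{BL} for $-\Delta u=g(u)$ with $N\ge3$, extended to $N=2$ in \cite{BGK}. It gives a groundstate whenever $g$ is subcritical, has positive mass at the origin, and $G$ is positive somewhere. Infinitely many solutions exist for odd $g$, see \cite{BL,HIT}. Brezis and Lieb \cite{BrL} treated systems. Jeanjean and Tanaka \cite{JT1,JT2} identified the least energy with the mountain pass level.

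For equations of higher order, groundstates with general nonlinearities were found by Mederski and Siemianowski \cite{MS} for $m=2$, $N\ge5$, and by Cannone, Cingolani and Mederski \cite{CCM} for $N>2m$. The work closest to ours is that of d'Avenia, Pomponio and Schino \cite{DPS}, who allow some negative $\beta$ as well. For $m=2$, $d=1$ and odd $g$ with positive mass, they obtained infinitely many solutions under general assumptions when $N\ge3$. In the plane they need stronger assumptions, and their zero mass results require $N\ge3$ and $\beta>0$.

For the Choquard equation, power nonlinearities were studied in all dimensions in \cite{MV1}. General nonlinearities were considered by Moroz and Van Schaftingen \cite{MV2} for $N\ge3$ and by Battaglia and Van Schaftingen \cite{BV} for $N=2$. They showed that, for subcritical $F\not\equiv0$, there is a groundstate at the mountain pass level. If $F$ is even and monotone on $[0,\infty)$, then groundstates have constant sign and are radial.

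These groundstate theorems for general nonlinearities use the dilations $u(x/\tau)$, which multiply $\int|\nabla^mu|^2$ by $\tau^{N-2m}$. For $N<2m$ this factor blows up as $\tau\to0$. Dilations then no longer join a solution to the origin, and a solution need not maximize the energy along its dilations. To our knowledge, the corresponding theorems for \eqref{P} and \eqref{C} have remained open.

We use the following assumptions on $G$.

\smallskip
(G1) There is $\delta>0$ such that $g(z)\cdot z<0$ for $0<|z|\le\delta$.

(G2) $G(z_0)>0$ for some $z_0\in\R^d$.

(G3) No $z\neq0$ satisfies both $G(z)=0$ and $g(z)=0$. Moreover, either $\liminf_{|z|\to\infty}G(z)>0$ or $\limsup_{|z|\to\infty}G(z)<0$.
\smallskip

\noindent The last one is needed only for $N=1$. Put
\[
Q(u)=\|\nabla^mu\|_2^2+\beta\|\nabla u\|_2^2,\qquad J(u)=\frac12Q(u)-\int_{\R^N}G(u),
\]
where terms containing $\beta$ are omitted if $\beta=0$. A \emph{solution} of \eqref{P} is a distributional solution $u\in H^m_{\rm loc}(\R^N)$ with $Q(u)<\infty$ and $u(x)\to0$ as $|x|\to\infty$. We shall see that $G(u)$ is then integrable. A \emph{groundstate} is a nontrivial solution of least energy among all nontrivial solutions.

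\begin{theorem}\label{T1}
Let $1\le N<2m$ and $\beta\ge0$. Assume (G1), (G2) and, if $N=1$, also (G3). Then \eqref{P} has a groundstate.
\end{theorem}

\begin{theorem}\label{T2}
Let $2\le N<2m$ and $\beta\ge0$. If $G$ is even and satisfies (G1) and (G2), then \eqref{P} has radial solutions $u_k$ with $J(u_k)\to\infty$.
\end{theorem}

\textbf{Remark 1.} For $\beta\ge0$, Theorem \ref{T2} removes the additional planar assumptions of \cite{DPS}. Both theorems cover systems, all orders $2m>N$, and zero or infinite mass. Examples are $g(u)=|u|^{p-2}u-|u|^{q-2}u$ with $1<q<p$, and $g(u)=u\log|u|^2$. For $N\ge2$, one may change $G$ freely outside a ball containing $z_0$, keeping it even in Theorem \ref{T2}.

\textbf{Remark 2.} On the line, (G1) and (G2) alone do not suffice. For $m=d=1$ and $G(z)=z^2(z^2-1)^3$ there is no nontrivial solution, by conservation of energy.

\smallskip
For \eqref{C} we assume

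\smallskip
(F1) $F\not\equiv0$, and $F(s)=o(|s|^{1+\alpha})$, $f(s)=O(|s|^\alpha)$ as $s\to0$.
\smallskip

\noindent Solutions of \eqref{C} are the critical points of the $C^1$ functional
\[
\mathcal J(u)=\frac12\int_\R (u'^2+u^2)-\frac12\int_\R(I_\alpha\ast F(u))F(u),\qquad u\in H^1(\R).
\]
Its mountain pass level is
\[
b=\inf\Big\{\max_{t\in[0,1]}\mathcal J(\gamma(t)):\ \gamma\in C([0,1],H^1(\R)),\ \gamma(0)=0,\ \mathcal J(\gamma(1))<0\Big\}.
\]

\begin{theorem}\label{T3}
If (F1) holds, then \eqref{C} has a groundstate, and its energy is at most $b$.
\end{theorem}

\begin{theorem}\label{T4}
Assume (F1), and that $F$ or $f$ does not change sign. Then every groundstate $u$ of \eqref{C} satisfies $\mathcal J(u)=b$ and is even about some point $\bar x$. If $F$ is even and monotone on $[0,\infty)$, then $u$ does not change sign and $|u|$ is nonincreasing in $|x-\bar x|$.
\end{theorem}

\textbf{Remark 3.} The proof of Theorem \ref{T3} follows \cite{MV2}. The part specific to the line is Theorem \ref{T4}. We do not know whether it remains true when both $F$ and $f$ change sign.

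\smallskip
Let us describe the proofs. We approximate \eqref{P} by problems with positive mass. The scaling argument of Jeanjean \cite{J} gives approximate solutions with bounded $Q$, but no bound in $L^2$ or $L^\infty$. We recentre them at an outermost point where $|u|=\delta$. The limit is then small on a half-space. Smallness propagates through the region of small energy, which for $N\ge2$ contains a connected neighbourhood of infinity. So the limit decays.

For Theorem \ref{T4} we write $I_\alpha$ as a superposition of exponential kernels, a variant of the extension in \cite{CS}. This turns \eqref{C} into a mechanical system with $x$ as time. We bound $b$ by the action needed to reach the set where the potential changes sign. This point of view goes back to Rabinowitz and Tanaka \cite{RT} in finite dimensions. We also use reflections, as in Lopes and Mari\c s \cite{LM}, and the insertion of a constant piece, as in \cite{JT2}.

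Section 2 contains the decay theorem and the Poho\v{z}aev identities. Section 3 studies the minimax levels, and Theorems \ref{T1}--\ref{T4} are proved in Section 4.

\smallskip
\textbf{Basic notations}: $B_\rho(y)$ is the open ball of centre $y$ and radius $\rho$, and $B_\rho=B_\rho(0)$. The tensor of all derivatives of order $j$ is $\nabla^ju$. We write $H^m=H^m(\R^N,\R^d)$, and $H^m_r$ for its radial subspace. $C_0$ is the space of continuous functions vanishing at infinity. Finally, $a^+=\max\{a,0\}$.

\section{Decay of solutions and Poho\v{z}aev identities}

Since $m\ge (N+1)/2$, the Poincar\'e and Sobolev inequalities give, for $\rho\ge1$,
\begin{equation}\label{loc}
\|u\|_{H^m(B_\rho(y))}+\|u\|_{C^{0,1/2}(B_\rho(y))}\le C_\rho\big(\|\nabla^mu\|_{L^2(B_\rho(y))}+\|u\|_{L^2(B_1(y))}\big).
\end{equation}
We set
\[
A(u)=\frac1N\big(m\|\nabla^mu\|_2^2+\beta\|\nabla u\|_2^2\big).
\]

\begin{theorem}\label{decay}
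Assume (G1), and also (G3) if $N=1$. Let $u\in H^m_{\rm loc}(\R^N)$ satisfy \eqref{P} in distributions. Suppose that $Q(u)<\infty$ and that $|u|\le\delta$ on a half-space. Then $u\in C_0$, the functions $G(u)$ and $g(u)\cdot u$ are integrable, and
\begin{equation}\label{ids}
Q(u)=\int_{\R^N}g(u)\cdot u,\qquad J(u)=A(u).
\end{equation}
In particular, every nontrivial solution satisfies \eqref{ids} and $\|u\|_\infty>\delta$.
\end{theorem}

\begin{proof}
As $g(u)$ is continuous, $u\in H^{2m}_{\rm loc}$. For $Z\in C_c^\infty(\R^N,\R^N)$, we test \eqref{P} with $Z\cdot\nabla u$. After integrating by parts the terms in which $Z$ is not differentiated, we get
\begin{equation}\label{inner}
-\int_{\R^N} G(u)\operatorname{div}Z=\int_{\R^N}\mathcal B_Z,
\end{equation}
where
\[
|\mathcal B_Z|\le C\sum_{j=1}^m|\nabla^{m+1-j}Z||\nabla^ju||\nabla^mu|+C\beta|\nabla Z||\nabla u|^2.
\]
On any open set where $Z(x)=x$, one has $\mathcal B_Z=(m-\frac N2)|\nabla^mu|^2+\beta(1-\frac N2)|\nabla u|^2$.

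\emph{Step 1: propagation of smallness.} Consider the closed set
\[
V=\{y\in\R^N:\ |u|\le\delta\ \text{on}\ B_1(y)\}.
\]
Let $y_n\in V$ and $|y_n|\to\infty$. By \eqref{loc}, a subsequence of $u(y_n+\cdot)$ converges locally uniformly to some $P$. Since $Q(u)<\infty$, we have $\nabla^mP=0$ and $\beta\nabla P=0$. So $P$ is a polynomial and $g(P)=0$. On $B_1$ we have $|P|\le\delta$, hence $P=0$ there by (G1). Thus $P\equiv0$, and \eqref{loc} shows that
\begin{equation}\label{zero}
u(y_n+\cdot)\to0\quad\text{in }H^m_{\rm loc}\text{ and locally uniformly}.
\end{equation}
Consequently there is $R_0$ such that $|u|\le\delta$ on $B_2(y)$ whenever $y\in V$ and $|y|>R_0$. So $V\cap\{|y|>R_0\}$ is open and closed in $\{|y|>R_0\}$. It is not empty. If $N\ge2$, it is therefore the whole of $\{|y|>R_0\}$, and $u\in C_0$ by \eqref{zero}.

\emph{Step 2: the case $N=1$.} We may assume that $V$ contains a neighbourhood of $+\infty$. By Step 1, it suffices to show that $V$ is not bounded below. Given $\varphi\in C_c^\infty(\R)$, take $Z'=\varphi-\varphi(\cdot-L)$ in \eqref{inner} and let $L\to+\infty$. By \eqref{zero},
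\begin{equation}\label{ham}
\Big|\int_\R G(u)\varphi\Big|\le C\sum_{j=1}^m\int_\R|\varphi^{(m-j)}||u^{(j)}||u^{(m)}|+C\beta\int_\R|\varphi||u'|^2.
\end{equation}
Choose $\varphi=\varphi_0(\cdot/R)$, where $0\le\varphi_0\in C_c^\infty(-2,-1)$ and $\varphi_0\ne0$. For $j<m$ we have $|u^{(j)}(x)|\le C(1+|x|)^{m-j-1/2}$. Hence the right side of \eqref{ham} tends to $0$ as $R\to\infty$.

By (G3), there are $M,c>0$ such that $G\ge c$ on $\{|z|>M\}$, or $G\le-c$ on this set. It follows that $\{|u|\le M\}$ fills at least a fixed fraction of $(-2R,-R)$ for large $R$. So there are $\eta>0$ and $y_n\to-\infty$ with
\[
|\{|u|\le M\}\cap B_1(y_n)|\ge\eta.
\]
The difference between $u(y_n+\cdot)$ and its Taylor polynomial $P_n$ of degree $m-1$ at $0$ tends to $0$ in $H^m_{\rm loc}$. For large $n$, $|P_n|\le M+1$ on a subset of $(-1,1)$ of measure at least $\eta$. By Lagrange interpolation, the coefficients of $P_n$ are bounded. Along a subsequence, $u(y_n+\cdot)$ thus converges to a polynomial $P$, and $g(P)=0$ as before. Applying \eqref{ham} to $\varphi(\cdot-y_n)$ gives $G(P)=0$. Hence $P=0$ by (G3), and $y_n\in V$ for large $n$.

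\emph{Step 3: the identities.} Let $\chi\in C_c^\infty(B_2)$ be radial, nonincreasing and equal to $1$ on $B_1$. Put $\chi_R=\chi(\cdot/R)$ and $\Omega_R=B_{2R}\setminus B_R$. By interpolation and scaling,
\begin{equation}\label{ann}
\sum_{j=0}^mR^{j-m}\|\nabla^ju\|_{L^2(\Omega_R)}\le C\big(\|\nabla^mu\|_{L^2(\Omega_R)}+R^{\frac N2-m}\|u\|_\infty\big)\to0.
\end{equation}
If $\beta>0$, then $R^{-1}\|u\|_{L^2(\Omega_R)}$ is bounded as well. This is clear for $N\le2$, and follows from $u\in L^{2N/(N-2)}$ for $N\ge3$. Testing \eqref{P} with $\chi_Ru$ therefore gives $\int\chi_Rg(u)\cdot u\to Q(u)$. Outside a ball, $g(u)\cdot u\le0$. The first identity follows by monotone convergence.

Next let $h(R)=\int\chi_RG(u)$. Taking $Z=x\chi_R$ in \eqref{inner} and using \eqref{ann}, we find
\[
Nh(R)-Rh'(R)\to\kappa:=\frac{N-2m}2\|\nabla^mu\|_2^2+\frac{N-2}2\beta\|\nabla u\|_2^2.
\]
Since $u\in C_0$, we have $R^{-N}h(R)\to0$. Integrating $(R^{-N}h)'$ from $R$ to $\infty$ yields $h(R)\to\kappa/N$. Outside a ball, $G(u)\le0$. So $G(u)\in L^1$ and $N\int G(u)=\kappa$, that is, $J(u)=A(u)$.
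\end{proof}

We turn to \eqref{C}, and assume (F1) whenever this equation is discussed. Let $r=2/(1+\alpha)$ and $Y=L^r(\R)\cap C_0$. The map $w\mapsto F(w)$ is continuous from $H^1(\R)$ to $Y$. The form $D(\phi,\psi)=\int(I_\alpha\ast\phi)\psi$ is positive definite, and it is bounded on $L^r$ by the Hardy-Littlewood-Sobolev inequality \cite{LL}. We write $D(\phi)=D(\phi,\phi)$. For a suitable measure $d\mu=c_\alpha\lambda^{1-\alpha}d\lambda$ on $(0,\infty)$,
\begin{equation}\label{rep}
I_\alpha(x)=\int\frac{e^{-\lambda|x|}}{2\lambda}\,d\mu,\qquad |\xi|^{-\alpha}=\int\frac{d\mu}{\lambda^2+\xi^2}.
\end{equation}
For $\phi\in Y$, define
\[
p_\lambda(x)=\int_0^\infty e^{-\lambda t}\phi(x-t)\,dt,\quad q_\lambda(x)=\int_0^\infty e^{-\lambda t}\phi(x+t)\,dt,\quad \Phi_\lambda=\frac{p_\lambda+q_\lambda}{2\lambda}.
\]
Then $-\Phi_\lambda''+\lambda^2\Phi_\lambda=\phi$, $\Phi_\lambda'=(q_\lambda-p_\lambda)/2$ and $I_\alpha\ast\phi=\int\Phi_\lambda\,d\mu$. H\"older's inequality gives
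\[
|p_\lambda|+|q_\lambda|\le C\|\phi\|_Y\min\{\lambda^{-1},\lambda^{-(1-\alpha)/2}\},
\]
which justifies the integrations in $\lambda$ below. For $(w,\phi)\in H^1(\R)\times Y$, introduce the following functions of $x$:
\begin{gather*}
T_\phi=\frac12\int\Phi_\lambda'^2\,d\mu,\qquad S_\phi=\frac12\int\lambda^2\Phi_\lambda^2\,d\mu,\\
U_{w,\phi}=\frac12w^2+S_\phi-F(w)\,(I_\alpha\ast\phi),\qquad e_{w,\phi}=\frac12w'^2+T_\phi+U_{w,\phi}.
\end{gather*}
When $\phi=F(w)$, we write $T_w,U_w,e_w$. By Plancherel's theorem, \eqref{rep}, and the derivative of \eqref{rep} in $\xi$,
\begin{equation}\label{ST}
\int_\R(S_\phi+T_\phi)=\frac12D(\phi),\qquad\int_\R(S_\phi-T_\phi)=\frac{1-\alpha}2D(\phi).
\end{equation}
In particular,
\begin{equation}\label{E}
E(w,\phi):=\int_\R e_{w,\phi}=\mathcal J(w)+\frac12D(\phi-F(w)).
\end{equation}
These bounds also show that $e_{w,\phi}\in L^1(\R)$ and $U_{w,\phi}\in C_b(\R)$ depend continuously on $(w,\phi)$.

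\begin{lemma}\label{cons}
Let $u$ be a nontrivial solution of \eqref{C}. Then $u\in C^2(\R)$ and
\begin{equation}\label{law}
U_u=\frac12u'^2+T_u,\qquad \mathcal J(u)=\mathcal A(u):=\frac{(2+\alpha)\|u'\|_2^2+\alpha\|u\|_2^2}{2(1+\alpha)}.
\end{equation}
If $T_u(\bar x)=0$, then $F(u)$ is even about $\bar x$. Moreover, $e_u>0$ except at one point at most.
\end{lemma}

\begin{proof}
The right side of \eqref{C} is continuous, so $u\in C^2$ and $\phi=F(u)\in C^1$. Also $\phi\not\equiv0$, since $u\not\equiv0$. For each $\lambda$,
\[
\Big(\frac12\lambda^2\Phi_\lambda^2-\frac12\Phi_\lambda'^2-\phi\Phi_\lambda\Big)'=-\phi'\Phi_\lambda.
\]
Integrate this over an interval and against $\mu$, and use \eqref{C}. It follows that $U_u-T_u-\frac12u'^2$ is constant. Being integrable, it vanishes. Its integral and \eqref{ST} give the Poho\v{z}aev identity $\|u\|_2^2-\|u'\|_2^2=(1+\alpha)D(\phi)$, whence $\mathcal J(u)=\mathcal A(u)$.

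If $T_u(\bar x)=0$, then $p_\lambda(\bar x)=q_\lambda(\bar x)$ for all $\lambda$. By uniqueness of the Laplace transform, $\phi$ is even about $\bar x$. A nonzero function in $C_0$ has at most one centre of symmetry. Finally, $e_u=u'^2+2T_u$.
\end{proof}

\section{Properties of the minimax levels}

The first lemma is the scaling argument of \cite{J}; see also \cite[Section 4]{HIT} and \cite[Section 2]{MV2}. Let $\mathbb D^k$ be the closed unit ball of $\R^k$.

\begin{lemma}\label{mm}
Let $H=H^m$ or $H^m_r$. Let $\Psi:H\to\R$ be such that $\tilde\Psi(\sigma,u)=\Psi(u(e^{-\sigma}\cdot))$ is $C^1$ on $\R\times H$, and put $\mathcal P(u)=\partial_\sigma\tilde\Psi(0,u)$. Let $\Gamma$ be the set of continuous extensions to $\mathbb D^k$ of a map $\gamma_0\in C(\partial\mathbb D^k,H)$. If
\[
c:=\inf_{\gamma\in\Gamma}\max\Psi\circ\gamma>\max\Psi\circ\gamma_0,
\]
then there are $u_n\in H$ with $\Psi(u_n)\to c$, $\Psi'(u_n)\to0$ and $\mathcal P(u_n)\to0$. If $\Psi$ is even and $\gamma_0$ is odd, the same holds with $\Gamma$ restricted to odd maps.
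\end{lemma}

Indeed, $\tilde\Psi$ has the same minimax level, and the minimax principle \cite[Theorem 2.8]{W}, or its equivariant version, gives a Palais-Smale sequence for $\tilde\Psi$ with $\sigma_n\to0$.

The next lemma takes the place of a bound in $H^m$.

\begin{lemma}\label{comp}
Assume (G1), and also (G3) if $N=1$. Let $g_n$ be continuous and converge locally uniformly to $g$. Let $u_n\in H^m_{\rm loc}\cap C_0$ satisfy
\[
\sup_nA(u_n)<\infty,\quad\|u_n\|_\infty>\delta,\quad(-\Delta)^mu_n-\beta\Delta u_n-g_n(u_n)\to0\ \text{in}\ H^{-m}.
\]
Then, after translations and along a subsequence, $u_n$ converges locally uniformly to a nontrivial solution $u$ of \eqref{P}, and $A(u)\le\liminf A(u_n)$.

If $N\ge2$ and the $u_n$ are radial, no translation is needed, and along the subsequence $|u_n|\le\delta$ outside a fixed ball.
\end{lemma}

\begin{proof}
Let $y_n$ maximize the first coordinate on the compact set $\{|u_n|\ge\delta\}$. The functions $v_n=u_n(y_n+\cdot)$ satisfy $|v_n(0)|=\delta$ and $|v_n|\le\delta$ on $\{x_1>0\}$. By \eqref{loc} with $y=(1,0,\dots,0)$, a subsequence converges to some $u$, locally uniformly and weakly in $H^m_{\rm loc}$. The limit satisfies \eqref{P} in distributions, $A(u)\le\liminf A(u_n)$, $|u(0)|=\delta$, and $|u|\le\delta$ on $\{x_1>0\}$. By Theorem \ref{decay}, it is a nontrivial solution.

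In the radial case, $|u_n|\le\delta$ for $|x|\ge|y_n|$. Suppose that $|y_n|\to\infty$. For each $\rho$, the ball $B_\rho(y_n)$ then has arbitrarily many disjoint rotated copies. So $\|\nabla^mv_n\|_{L^2(B_\rho)}\to0$, and $u$ is a nonzero polynomial in $C_0$, which is absurd. Hence $\{y_n\}$ is bounded.
\end{proof}

Now assume (G1) and (G2). Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $[0,1]$ and $\theta(t)=t$ for $t\ge2$. For $0<\epsilon<\delta/4$, set
\[
G_\epsilon(z)=G\Big(\epsilon\,\theta\Big(\frac{|z|}\epsilon\Big)\frac z{|z|}\Big)-\frac\epsilon2|z|^2,\qquad g_\epsilon=\nabla G_\epsilon.
\]
By (G1), $g(0)=0$, and so $G_\epsilon\to G$ in $C^1_{\rm loc}$. Moreover, $G_\epsilon(z)=-\frac\epsilon2|z|^2$ near $0$, and
\begin{equation}\label{mass}
g_\epsilon(z)\cdot z\le-\epsilon|z|^2,\qquad G_\epsilon(z)\le-\frac\epsilon2|z|^2\qquad\text{for }|z|\le\delta.
\end{equation}
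The corresponding functional $J_\epsilon$ is $C^1$ on $H^m$. Its scaling derivative $\mathcal P_\epsilon$ satisfies $J_\epsilon-\frac1N\mathcal P_\epsilon=A$. By \eqref{mass}, there is $c_\epsilon>0$ with
\begin{equation}\label{coer}
\min\{J_\epsilon(u),\langle J_\epsilon'(u),u\rangle\}\ge c_\epsilon\|u\|_{H^m}^2\qquad\text{if }\|u\|_\infty\le\delta.
\end{equation}
Thus $J_\epsilon$ is bounded below by a positive constant on a small sphere of $H^m$, and is nonnegative inside it. Furthermore, any sequence given by Lemma \ref{mm} for $J_\epsilon$ at a level $c>0$ satisfies
\begin{equation}\label{PPS}
A(u_n)\to c,\qquad\|u_n\|_\infty>\delta\quad\text{for large }n.
\end{equation}
Otherwise \eqref{coer} would make a subsequence tend to $0$ in $H^m$.

Suppose that $G$ is even. For $\sigma\in\partial\mathbb D^k$, let
\[
\gamma_k(\sigma)(x)=z_0\,\zeta_\eta(x/\tau)\tanh\Big(\frac1\eta\sum_{i=1}^k\sigma_i|x/\tau|^{2i-2}\Big).
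\]
Here $\zeta_\eta\in C_c^\infty(B_1)$ is radial, $0\le\zeta_\eta\le1$ and $\zeta_\eta=1$ on $B_{1-\eta}$. As $\eta\to0$, we have $\tau^{-N}\int G(\gamma_k(\sigma))\to G(z_0)|B_1|$ uniformly in $\sigma$. Fix $\eta$ small and then $\tau$ large, so that $J\circ\gamma_k<0$. Then $J_\epsilon\circ\gamma_k<0$ for all small $\epsilon$. Let $\Gamma_k$ be the set of odd continuous extensions $\mathbb D^k\to H^m_r$ of $\gamma_k$, and put
\[
b_{k,\epsilon}=\inf_{\gamma\in\Gamma_k}\max J_\epsilon\circ\gamma>0.
\]

\begin{lemma}\label{levels}
Let $N\ge2$ and let $G$ be even. Then $\limsup_{\epsilon\to0}b_{k,\epsilon}<\infty$ for each $k$, and $\liminf_{\epsilon\to0}b_{k,\epsilon}\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For the first claim, use the extension of $\gamma_k$ which is homogeneous of degree one.

For the second, fix $\Lambda>0$. Consider any $u\in H^m_r$ with $\|u\|_\infty=\delta$ and $J_\epsilon(u)\le\Lambda$. Since $G_\epsilon(u)\le0$, we have $Q(u)\le2\Lambda$ and $\int|G_\epsilon(u)|\le\Lambda$. By \eqref{loc}, these functions are uniformly equicontinuous. Also, $G_\epsilon\le G\le-c<0$ on $\{\delta/2\le|z|\le\delta\}$. By radial symmetry, $|u(x)|=\delta$ therefore forces $|x|^{N-1}\le C(\Lambda)$. So there are points $x_1,\dots,x_l$, depending on $\Lambda$ but not on $\epsilon$, such that no such $u$ vanishes at all of them.

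Let $k>ld$, let $\epsilon$ be small and let $\gamma\in\Gamma_k$. The set $O=\{\sigma:\|\gamma(\sigma)\|_\infty<\delta\}$ is a symmetric open neighbourhood of $0$. By \eqref{coer}, its closure misses $\partial\mathbb D^k$. The Borsuk-Ulam theorem gives $\sigma\in\partial O$ with $\gamma(\sigma)(x_i)=0$ for all $i$. Then $J_\epsilon(\gamma(\sigma))>\Lambda$. Hence $b_{k,\epsilon}\ge\Lambda$.
\end{proof}

The last two lemmas concern the level $b$ of \eqref{C}. We have $D(F(u))\le C\|u\|_{H^1}^{2+2\alpha}$ near $u=0$, and $\mathcal J(u(\cdot/\tau))\to-\infty$ as $\tau\to\infty$ if $F(u)\not\equiv0$. Thus $0<b<\infty$. Define the continuous functional
\[
E^+(w,\phi)=\int_\R e_{w,\phi}^+.
\]

\begin{lemma}\label{refl}
(1) If $U_{w,\phi}(x)<0$, then
\begin{equation}\label{half}
b\le2\int_{-\infty}^xe_{w,\phi}^+\qquad\text{and}\qquad b\le2\int_x^\infty e_{w,\phi}^+.
\end{equation}
In particular, $E^+(w,\phi)\ge b$.

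(2) Let $(w_t,\phi_t)$, $0\le t\le1$, be a continuous path in $H^1(\R)\times Y$ on which $E<b$, with $E(w_1,\phi_1)<0$. Then $U_{w_t,\phi_t}$ takes a negative value for every $t$.
\end{lemma}

\begin{proof}
(1) For $y\in\R$ and $\ell\ge0$, let $\pi(t)=y-(|t|-\ell)^+$ and $v_{y,\ell}=w\circ\pi$. For $\psi\in L^2(\R)$ and $W\in H^1(\R)$, completing the square gives
\[
-\frac12\int_\R\psi\Big(\frac{e^{-\lambda|\cdot|}}{2\lambda}\ast\psi\Big)\le\frac12\int_\R(W'^2+\lambda^2W^2)-\int_\R\psi W.
\]
Take $\psi=F(v_{y,\ell})$ and $W=\Phi_\lambda\circ\pi$, and integrate against $\mu$. We obtain
\begin{equation}\label{double}
\mathcal J(v_{y,\ell})\le2\int_{-\infty}^ye_{w,\phi}+2\ell\,U_{w,\phi}(y).
\end{equation}
The function $v_{y,\ell}\in H^1(\R)$ depends continuously on $(y,\ell)$, and $v_{y,0}\to0$ as $y\to-\infty$. First let $y$ run from $-\infty$ to $x$ with $\ell=0$. Then increase $\ell$ until the energy is negative. This path proves the first inequality. The second follows by reflection.

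(2) The set of $t$ with $U_{w_t,\phi_t}\ge0$ is closed. For such $t$ we have $0\le E^+=E<b$, so it does not contain $t=1$. By (1), it coincides with the open set $\{t:E^+(w_t,\phi_t)<b\}$. Hence it is empty.
\end{proof}

\begin{lemma}\label{plateau}
Let $w\in H^1(\R)$. Suppose that $|F(w)|$ attains a positive maximum at $x_0$, and that $U_w(x_0)\le T_w(x_0)$. Let $w_\ell$ be obtained by cutting the graph of $w$ at $x_0$ and inserting a constant piece of length $\ell$. Then $\mathcal J(w_\ell)<\mathcal J(w)$ for all $\ell>0$, and $\mathcal J(w_\ell)\to-\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Put $c=F(w(x_0))$. Evaluate $p_\lambda$ and $q_\lambda$ at $x_0$, with $\phi=F(w)$. By definition,
\begin{equation}\label{UT}
2(U_w-T_w)(x_0)=w(x_0)^2-\int\Big(\frac c\lambda(p_\lambda+q_\lambda)-p_\lambda q_\lambda\Big)d\mu.
\end{equation}
By \eqref{rep}, the difference $D(F(w_\ell))-D(F(w))$ equals
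\[
\int\Big[(1-e^{-\lambda\ell})\Big(\frac c\lambda(p_\lambda+q_\lambda)-p_\lambda q_\lambda\Big)+\frac{c^2}{\lambda^2}(e^{-\lambda\ell}-1+\lambda\ell)\Big]\frac{d\mu}\lambda.
\]
Therefore
\begin{multline*}
\mathcal J(w_\ell)=\mathcal J(w)+\ell\,(U_w-T_w)(x_0)\\
-\frac12\int\Big(\frac c\lambda-p_\lambda\Big)\Big(\frac c\lambda-q_\lambda\Big)\frac{e^{-\lambda\ell}-1+\lambda\ell}\lambda\,d\mu.
\end{multline*}
Since $|F(w)|\le|c|$ and $F(w)\in C_0$, we have $|p_\lambda|,|q_\lambda|<|c|/\lambda$. So the last integrand is positive, which proves the first claim. The triangle inequality for the norm $D^{1/2}$ gives
\[
D(F(w_\ell))^{1/2}\ge C_1|c|\,\ell^{(1+\alpha)/2}-C_2\|F(w)\|_r,
\]
whereas $\|w_\ell\|_{H^1}^2$ grows linearly in $\ell$. This proves the second claim.
\end{proof}

\section{Proofs of the main results}

\textbf{Proof of Theorem \ref{T1}.} By (G2), there is $v\in C_c^\infty(\R^N,\R^d)$ with $\int G(v)>0$. After a dilation, $J(v)<0$, and so $J_\epsilon(v)<0$ for small $\epsilon$. The minimax level of $J_\epsilon$ over the paths from $0$ to $v$ is positive. It is bounded as $\epsilon\to0$, as the path $tv$ shows.

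By Lemma \ref{mm} and \eqref{PPS}, we can choose $\epsilon_n\to0$ and $u_n\in H^m$ with
\[
\sup_nA(u_n)<\infty,\qquad\|u_n\|_\infty>\delta,\qquad J_{\epsilon_n}'(u_n)\to0\ \text{in}\ H^{-m}.
\]
Lemma \ref{comp} yields a nontrivial solution of \eqref{P}.

Now let $\{v_n\}$ be a minimizing sequence for $J$ among nontrivial solutions. By Theorem \ref{decay}, $J(v_n)=A(v_n)$ and $\|v_n\|_\infty>\delta$. Lemma \ref{comp} with $g_n=g$ gives a nontrivial solution $u$ such that
\[
J(u)=A(u)\le\lim_{n\to\infty}J(v_n).
\]
Thus $u$ is a groundstate. \qed

\medskip
\textbf{Proof of Theorem \ref{T2}.} Fix $k$ and a small $\epsilon$. Let $\{u_n\}\subset H^m_r$ be given by Lemma \ref{mm} at the level $b_{k,\epsilon}$. By rotation invariance, $J_\epsilon'(u_n)\to0$ in $H^{-m}$. Since $G_\epsilon$ satisfies (G1), we may apply Lemma \ref{comp} to it. Along a subsequence, $u_n$ is bounded in $L^\infty$ and $|u_n|\le\delta$ outside a fixed ball. By \eqref{mass},
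\[
Q(u_n)+\epsilon\|u_n\|_2^2\le C+o(1)\|u_n\|_{H^m}.
\]
So this subsequence is bounded in $H^m$, and $\langle J_\epsilon'(u_n),u_n\rangle\to0$.

By Lemma \ref{levels} and a diagonal choice, there are $\epsilon_n\to0$ and $v_n\in H^m_r$ which satisfy the hypotheses of Lemma \ref{comp} with $g_n=g_{\epsilon_n}$, and
\[
A(v_n)\to\liminf_{\epsilon\to0}b_{k,\epsilon},\qquad Q(v_n)=\int_{\R^N}g_{\epsilon_n}(v_n)\cdot v_n+o(1).
\]
A subsequence converges locally uniformly to a radial solution $u_k$, and $g_{\epsilon_n}(v_n)\cdot v_n\le0$ outside a fixed ball. Fatou's lemma and \eqref{ids} give
\[
\limsup_{n\to\infty}Q(v_n)\le\int_{\R^N}g(u_k)\cdot u_k=Q(u_k).
\]
Each term of $Q$ is weakly lower semicontinuous, so each of them converges. Hence
\[
J(u_k)=A(u_k)=\liminf_{\epsilon\to0}b_{k,\epsilon},
\]
which tends to infinity with $k$ by Lemma \ref{levels}. \qed

\medskip
\textbf{Proof of Theorem \ref{T3}.} The scaling derivative $\mathcal P$ of $\mathcal J$ satisfies $\mathcal J-\frac1{1+\alpha}\mathcal P=\mathcal A$. Apply Lemma \ref{mm} with the endpoints of almost optimal paths, and take a diagonal sequence. We obtain $u_n$ with
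\[
\mathcal J'(u_n)\to0,\qquad\mathcal A(u_n)\to b.
\]
Thus $\|u_n\|_{H^1}$ is bounded and bounded away from $0$. By (F1), on bounded subsets of $H^1(\R)$,
\begin{equation}\label{nonv}
|D(F(v),f(v)v)|\le\omega(\|v\|_\infty)\|v\|_2^{2+2\alpha},\qquad\lim_{t\to0}\omega(t)=0.
\end{equation}
Since $\langle\mathcal J'(u_n),u_n\rangle\to0$, it follows that $\liminf\|u_n\|_\infty>0$.

After translations and along a subsequence, $u_n$ converges to some $u\ne0$, weakly in $H^1$ and locally uniformly. Then $F(u_n)\rightharpoonup F(u)$ in $L^r$, and $f(u_n)\varphi\to f(u)\varphi$ in $L^r$ for every $\varphi\in C_c^\infty(\R)$. So $u$ solves \eqref{C}. By Lemma \ref{cons}, $\mathcal J(u)=\mathcal A(u)\le b$.

A minimizing sequence of nontrivial solutions is bounded in $H^1$ by \eqref{law}. Its $L^\infty$ norms are bounded away from $0$ by \eqref{nonv}. The same passage to the limit gives a groundstate. \qed

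\medskip
\textbf{Proof of Theorem \ref{T4}.} The equation is unchanged when $F$ is replaced by $-F$. So we may assume that $F\ge0$ or that $F$ is monotone on $\R$. Let $u$ be a groundstate and $\phi=F(u)$. By Theorem \ref{T3}, $\mathcal J(u)\le b$.

\emph{Step 1: $|\phi|$ attains its maximum at a point $x_0$ with $u'(x_0)=0$.} This is clear for monotone $F$. Let $F\ge0$, and let $s$ be a value of $u$ with $F(s)=\max\phi$. Replacing $u$ and $F$ by $-u$ and $F(-\,\cdot)$ if necessary, we may assume $s>0$. Let $x_0$ be a maximum point of $u$. We claim that $u(x_0)=s$.

Suppose that $u(x_0)>s$, and put $w=\min\{u,s\}$. Then
\[
w^2\le u^2,\qquad w'^2\le u'^2,\qquad \phi\le F(w)\le F(s).
\]
Since $I_\alpha\ast\phi\ge0$, we get $e_{w,\phi}\le e_u$, with strict inequality on $\{u>s\}$. As $e_u>0$ almost everywhere,
\begin{equation}\label{contra}
E^+(w,\phi)<\mathcal J(u)\le b.
\end{equation}
The integrand in \eqref{UT} is nondecreasing in each of $c,p_\lambda,q_\lambda$, first in $c$ because $p_\lambda,q_\lambda\ge0$, and then in $p_\lambda$ and $q_\lambda$ as long as both are at most $c/\lambda$. Passing from $u$ to $w$ in this order, we find
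\[
(U_w-T_w)(x_0)\le(U_u-T_u)(x_0)=\frac12u'(x_0)^2=0.
\]
So Lemma \ref{plateau} applies to $w$. Follow the path $(w,(1-t)\phi+tF(w))$, $0\le t\le1$, and then the path $(w_\ell,F(w_\ell))$, $\ell\ge0$. By \eqref{E}, \eqref{contra} and Lemma \ref{plateau}, $E$ stays below $b$ and eventually becomes negative. Lemma \ref{refl} gives $E^+(w,\phi)\ge b$, contradicting \eqref{contra}.

\emph{Step 2: $\mathcal J(u)=b$.} By Step 1 and \eqref{law}, Lemma \ref{plateau} applies to $u$ at $x_0$. Thus $\mathcal J(u_\ell)<b$ for all $\ell>0$, and $\mathcal J(u_\ell)\to-\infty$. By Lemma \ref{refl}(2), for each $\ell>0$ there is $x_\ell$ with $U_{u_\ell}(x_\ell)<0$.

As $\ell\to0$, we have $e_{u_\ell}\to e_u\ge0$ in $L^1$ and $U_{u_\ell}\to U_u$ uniformly. Hence \eqref{half} shows that $\mathcal J(u)\ge b$ and that $x_\ell$ stays bounded. Any limit point $\bar x$ satisfies $U_u(\bar x)\le0$. By Lemma \ref{cons}, $u'(\bar x)=0$, $T_u(\bar x)=0$, and $\phi$ is even about $\bar x$. We translate so that $\bar x=0$.

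\emph{Step 3: $u$ is even.} Some care is needed because $f$ is only continuous. Let $v(x)=u(-x)$ and $z=u-v$. Then $F(u)=F(v)$ and $z(0)=z'(0)=0$. If $F$ is monotone, then $F(u)=F(v)$ implies $f(u)=f(v)$. So $z''=z$, and $z=0$.

Let $F\ge0$. By \eqref{law}, $u'^2-u^2=2(S_\phi-T_\phi-\phi\,(I_\alpha\ast\phi))$, which is even. Therefore
\begin{equation}\label{z}
(u'+v')z'=(u+v)z.
\end{equation}
Suppose that $t_0=\sup\{t\ge0:z=0\text{ on }[0,t]\}$ is finite. Then $z(t_0)=z'(t_0)=0$. In each of the following cases, $z$ vanishes a little beyond $t_0$, which is a contradiction.

(a) If $u'(t_0)\ne0$, apply Gronwall's lemma to \eqref{z}.

(b) If $f(u(t_0))\ne0$, then $F$ is injective near $u(t_0)$.

(c) Suppose $u'(t_0)=f(u(t_0))=0$ and $u(t_0)\ne0$. Then $u''(t_0)=v''(t_0)=u(t_0)$. For $x$ slightly larger than $t_0$, \eqref{z} gives $|z'|\le\frac32|z|/(x-t_0)$. So $|z|(x-t_0)^{-3/2}$ is nonincreasing there. It tends to $0$ as $x\downarrow t_0$, because $z\in C^2$.

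(d) Suppose $u(t_0)=u'(t_0)=0$. By \eqref{law} and \eqref{UT}, $\int p_\lambda(t_0)q_\lambda(t_0)\,d\mu=0$. As $\phi\ge0$ is even and nonzero, $p_\lambda(t_0)>0$. Hence $\phi=0$ on $(t_0,\infty)$. Zeros of $F$ are minimum points, so $f(u)=f(v)=0$ there, and again $z''=z$.

\emph{Step 4: sign and monotonicity.} Let $F$ be even and, without loss of generality, nondecreasing on $[0,\infty)$. Let $\gamma$ consist of the functions $u(y-|\cdot|)$, $-\infty\le y\le0$, followed by the functions $u_\ell$ up to a large $\ell$. By \eqref{double} and Lemmas \ref{cons} and \ref{plateau}, $\gamma$ is admissible for $b$, and $\mathcal J<b$ on it except at $u$.

The symmetric decreasing rearrangement $w\mapsto|w|^*$ is continuous on $H^1(\R)$ by Coron's theorem \cite{Co}. It does not increase $\mathcal J$, by the P\'olya-Szeg\H{o} and Riesz inequalities \cite{LL}. The rearranged path is therefore admissible, which forces $\mathcal J(|u|^*)=b$. Thus $\|(|u|^*)'\|_2=\|u'\|_2$.

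If some set $\{|u|>t\}$, $t>0$, were disconnected, then $|u|$ would take every value in some interval at least four times. The P\'olya-Szeg\H{o} inequality would then be strict. So all these sets are intervals. Hence $u$ does not change sign, and $|u|$ is nonincreasing in $|x|$. \qed

\end{document}
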